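\documentclass[onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{A Sharp Threshold for Dynamical Casimir Effect-Induced Quantum Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical Casimir effect (DCE) can synchronize two qubits that share a cavity, but the amount of noise this mechanism tolerates has only been explored numerically. We solve the problem in the limit of strong qubit--cavity coupling $g$, with photon loss, relaxation, thermal excitation and pure dephasing all present. The pump and the noise are treated to all orders, the photon number is not truncated, and the error is shown to be $O(1/g)$. The population difference of the qubits obeys a scalar renewal equation, which gives a sharp pump threshold $\alpha_c$. For every initial qubit state with unequal populations, the oscillations lock in phase above the threshold and in antiphase below it. We find $\alpha_c\simeq1.53\,\Gamma$ for dephasing alone and $\alpha_c=\sqrt3\,\kappa/2$ for photon loss alone, while qubit relaxation lowers the threshold. After a finite pulse, synchronization is held for a time that grows linearly with the pulse length. We also show that a Pearson coefficient close to one can coexist with a concurrence close to $1/2$ when there is no pump and the oscillations are in antiphase. A drift-free Pearson coefficient, built from the same local data, removes this false positive.
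\end{abstract}

\maketitle

\section{Introduction}

Coupled oscillators often settle on a common rhythm. Clocks on a shared support, flashing insects and firing neurons are familiar examples \cite{pikovsky}. The quantum version of this phenomenon has been studied in oscillators, spins and many-body systems \cite{review}. In small open systems it is frequently transient: one damped mode outlives the others, and local observables oscillate together for as long as that mode is visible \cite{giorgi12,giorgi13,giorgi19}. The surviving mode is usually selected by the environment, as in a recent circuit proposal based on shared dissipation \cite{ayoub}. The standard indicator is the Pearson coefficient of the local signals \cite{galve}.

The dynamical Casimir effect (DCE) offers a different resource. A rapidly modulated boundary creates photon pairs from the vacuum \cite{moore}, an effect observed in a superconducting circuit terminated by a SQUID \cite{wilson}. Dodonov and Dodonov \cite{dodonov} showed that two equally coupled resonant atoms do not stop the photon growth, because the pump climbs a ladder of zero-energy dressed states. Mitarai and Hasegawa \cite{mitarai} found that, in the same closed system, the DCE synchronizes the qubit populations. They traced this numerically to the depletion of the singlet amplitude with one excitation.

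Francisquez, Lombardo and Villar \cite{flv} added the noise present in circuit quantum electrodynamics (cQED). They integrated the master equation for one initial state, one pump pulse and several sets of rates. They found that synchronization survives weak noise and that dephasing is the most harmful channel. They also found that the Pearson coefficient is misleading under strong noise, and proposed to complement it with concurrence and discord. To our knowledge, no criterion is available that says how strong the pump must be for given noise rates.

In this work we derive such a criterion, exact when the qubit--cavity coupling is the largest rate. It covers all eight noise channels of Ref.~\cite{flv} and arbitrary initial qubit states, and it is both necessary and sufficient. We also obtain the rate of locking, the lifetime of synchronization after a pulse, and a test that separates locked oscillations from common relaxation.

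The paper is arranged in four sections. Section~\ref{sec:model} introduces the model and its strong-coupling limit. Section~\ref{sec:sync} derives the threshold, applies it to cQED parameters, and examines the role of quantum correlations. Section~\ref{sec:concl} concludes. Two technical proofs are given in the appendices.

\section{Model}\label{sec:model}

\subsection{Closed-system Hamiltonian}

We use the resonant rotating-frame Hamiltonian of Refs.~\cite{mitarai,flv}, with $\hbar=1$ and equal couplings:
\begin{equation}
H=gV+H_p,\qquad
V=\sum_{\mu=1}^2(\sigma_-^\mu a^\dagger+\sigma_+^\mu a),\qquad
H_p=\frac{\alpha(t)}2(a^{\dagger2}+a^2).
\end{equation}
The pump amplitude is $\alpha(t)=\alpha_0\Theta(\tau-t)$ with $\alpha_0\ge0$. A continuous pump corresponds to $\tau=\infty$.

Let $\ket T,\ket S=(\ket{eg}\pm\ket{ge})/\sqrt2$ and define
\begin{equation}
M=\tfrac12(\sigma_z^1+\sigma_z^2)=\ket{ee}\bra{ee}-\ket{gg}\bra{gg},\qquad
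Q=\tfrac12(\sigma_z^1-\sigma_z^2)=\ket S\bra T+\ket T\bra S .
\end{equation}
The local signals are $z_{1,2}=\langle\sigma_z^{1,2}\rangle=\langle M\rangle\pm\langle Q\rangle$.

The Tavis--Cummings interaction $gV$ \cite{tavis} conserves the excitation number $N=a^\dagger a+M+1$. Its bright eigenstates, for $N\ge1$, are
\begin{equation}
\ket{\pm_N}=\frac{\sqrt N\ket{gg,N}+\sqrt{N-1}\ket{ee,N-2}}{\sqrt{4N-2}}\pm\frac{\ket{T,N-1}}{\sqrt2},
\end{equation}
with energies $\pm\Omega_N=\pm g\sqrt{4N-2}$. The remaining eigenstates have zero energy. They are the singlets $\ket{S,n}$, the state $\ket{\phi_0}=\ket{gg,0}$, and
\begin{equation}
\ket{\phi_N}=\frac{\sqrt{N-1}\ket{gg,N}-\sqrt N\ket{ee,N-2}}{\sqrt{2N-1}},\qquad N\ge2 .
\end{equation}
Up to transposition, the nonzero matrix elements of $M$ and $Q$ are
\begin{equation}\label{elements}
\begin{aligned}
\bra{\pm_N}M\ket{\pm_N}=\bra{+_N}M\ket{-_N}&=-\frac1{4N-2},&
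\bra{\phi_N}M\ket{\phi_N}&=\frac1{2N-1},\\
\bra{\phi_N}M\ket{\pm_N}&=-\frac{\sqrt{2N(N-1)}}{2N-1},&
\bra{S,N-1}Q\ket{\pm_N}&=\pm\frac1{\sqrt2}.
\end{aligned}
\end{equation}

\subsection{Open-system description}

The Lindblad operators $L_i$ are those of Ref.~\cite{flv}: $\sqrt{\kappa_1}\,a$ and $\sqrt{\kappa_2}\,a^\dagger$ for the cavity, and $\sqrt{\gamma_1}\,\sigma_-^\mu$, $\sqrt{\gamma_2}\,\sigma_+^\mu$ and $\sqrt\Gamma\,\sigma_z^\mu$ for each qubit. The rates are $\kappa_1=(1+n_{\rm th})\kappa$, $\kappa_2=n_{\rm th}\kappa$, $\gamma_1=(1+n'_{\rm th})\gamma$ and $\gamma_2=n'_{\rm th}\gamma$. The master equation \cite{lindblad} reads
\begin{equation}\label{master}
\dot\rho=-ig[V,\rho]+\mathcal W\rho,\qquad
\mathcal W\rho=-i[H_p,\rho]-\{R,\rho\}+\sum_{i=1}^8L_i\rho L_i^\dagger ,
\end{equation}
where
\begin{equation}\label{R}
R=\frac12\sum_iL_i^\dagger L_i=k\,a^\dagger a+\frac\gamma2M+\frac{\kappa_2+\gamma_1+\gamma_2}2+\Gamma,\qquad
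k=\kappa\Big(n_{\rm th}+\frac12\Big).
\end{equation}
The two dephasing jumps add up to $2\Gamma(M\rho M+Q\rho Q)$. Two further combinations of rates will appear throughout:
\begin{equation}
\lambda=\frac{\kappa_1+3\kappa_2+\gamma_1+3\gamma_2+3\Gamma}2,\qquad
\delta=\frac k2+\frac\Gamma2-\frac\gamma4 .
\end{equation}

\subsection{Strong-coupling limit}

We take $g$ large with $\alpha_0$ and all noise rates fixed. No ordering among these other rates is assumed. A dyad $\ket x\bra y$ of dressed states has Bohr frequency $E_x-E_y$. Let $\mathcal W_0$ be the part of $\mathcal W$ that preserves the Bohr frequency, and let $\bar\rho$ solve $\dot{\bar\rho}=\mathcal W_0\bar\rho$ with $\bar\rho(0)=\rho(0)$. For an initially empty cavity,
\begin{equation}\label{error}
\big\|\rho(t)-e^{-igVt}\bar\rho(t)e^{igVt}\big\|_1\le\frac{Ke^{Kt}}g .
\end{equation}
Here and below, $K$ denotes constants that do not depend on $g$ or $t$.

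This is the averaging of Davies \cite{davies}, for which general error bounds are known \cite{burgarth19,burgarth26}. In the present problem the generator is unbounded and the Bohr frequencies accumulate, so we prove Eq.~\eqref{error} directly in Appendix~\ref{app:error}.

\section{DCE-induced synchronization}\label{sec:sync}

We measure synchronization with the Pearson coefficient
\begin{equation}\label{pearson}
C(t)=\frac{\int(z_1-\bar z_1)(z_2-\bar z_2)\,dt'}{\sqrt{\int(z_1-\bar z_1)^2dt'\int(z_2-\bar z_2)^2dt'}} .
\end{equation}
The integrals and the averages $\bar z_\mu$ are taken over a window $[t,t+\Delta t]$ of any fixed length.

This coefficient responds to a common slow drift as well as to oscillations. As is usual for time series, the drift can be removed by differencing. We define the \emph{drift-free} coefficient $\tilde C$ by applying Eq.~\eqref{pearson} to
\begin{equation}\label{lag}
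z_\mu(t'+h)-z_\mu(t'),\qquad h=\frac{2\pi}{3\Omega_1}.
\end{equation}
This lag gives equal gain to the frequencies $\Omega_1$ and $2\Omega_1$. From now on $C$ and $\tilde C$ denote the limits $g\to\infty$, and long-time statements refer to these limits.

The initial state is $\rho_q\otimes\ket0\bra0$, where $\rho_q$ is any two-qubit state. We write $p_T$ and $p_{ee}$ for its populations in $\ket T$ and $\ket{ee}$, and set
\begin{equation}
q_0=\frac{z_1(0)-z_2(0)}2,\qquad \eta=\frac{2|q_0|}{p_T}.
\end{equation}
We assume $q_0\ne0$, which implies $p_T>0$. If $q_0=0$, Eq.~\eqref{Qt} below shows that the two signals coincide from the start.

\subsection{Solution for the qubit signals}

Equation~\eqref{master} is invariant under the parity $(-1)^N$, which commutes with $M$ and $Q$. We may therefore discard the initial coherences between even and odd $N$. Since
\begin{equation}
\ket{T,0}=\frac{\ket{+_1}-\ket{-_1}}{\sqrt2},\qquad
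\ket{ee,0}=\frac{\ket{+_2}+\ket{-_2}}{\sqrt6}-\sqrt{\frac23}\,\ket{\phi_2},
\end{equation}
what remains contains only the frequencies $0$, $\pm\Omega_1$, $\pm2\Omega_1$, $\pm\Omega_2$ and $\pm2\Omega_2$. Each evolves separately under $\mathcal W_0$, and negative frequencies follow by Hermitian conjugation.

Accidental resonances are excluded by a simple observation. A relation $\Omega_N\pm\Omega_{N'}=\Omega_{N''}$ would give $(z-x-y)^2=4xy$ for the odd integers $x=2N-1$, $y=2N'-1$, $z=2N''-1$. This is impossible, because the left side is odd. Every dyad of frequency $\Omega_N$ therefore has the form $\ket{+_N}\bra o$ or $\ket o\bra{-_N}$, with $\ket o$ of zero energy.

\emph{Frequencies $2\Omega_1$ and $2\Omega_2$.} Acting on $\ket{+_N}\bra{-_N}$, the pump changes the energy on one side only, and so changes the frequency. The other terms produce dyads within a single sector $N'$. Among these only $\ket{+_N}\bra{-_N}$ has frequency $2\Omega_N$. This dyad thus decays at the rate $2\bra{+_N}R\ket{+_N}-2\Gamma/(4N-2)^2$. By Eqs.~\eqref{elements} and \eqref{R}, the rate is $\lambda$ for $N=1$ and $\lambda+\nu$ for $N=2$, where
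\begin{equation}
\nu=\tfrac43k+\tfrac13\gamma+\tfrac49\Gamma .
\end{equation}
The initial coefficients are $-p_T/2$ and $p_{ee}/6$, respectively.

\emph{Frequency $\Omega_1$.} This component has the form
\begin{equation}\label{line1}
\sum_{n\ \rm even}\big(u_n\ket{+_1}\bra{S,n}+v_n\ket{S,n}\bra{-_1}\big),
\end{equation}
starting from $u_0=-v_0^*=\bra T\rho_q\ket S/\sqrt2$ and $u_n=v_n=0$ for $n>0$. To see that the form is preserved, note that both sides of each dyad have odd $N$. Every jump other than dephasing makes both sides even, and so cannot return to the frequency $\Omega_1$. The pump is resonant only on the singlet side. The anticommutator with $R$ gives the damping $\lambda-\delta+\Gamma+kn$. The term $M\rho M$ vanishes. The resonant part of $2\Gamma Q\rho Q$ adds $-\Gamma v_0$ to $\dot u_0$ and $-\Gamma u_0$ to $\dot v_0$.

We collect the amplitudes in the Fock-space vector $\ket\chi=e^{\lambda t}\sum_n[(-i)^{n/2}u_n-i^{n/2}v_n]\ket n$. It obeys
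\begin{equation}\label{chi}
\frac d{dt}\ket\chi=\Big[\frac\alpha2(a^{\dagger2}-a^2)-k\,a^\dagger a+\delta-\Gamma+\Gamma\ket0\bra0\Big]\ket\chi .
\end{equation}
We define $r(t)=\langle0|\chi(t)\rangle/\langle0|\chi(0)\rangle$, which is real.

\emph{Frequency $\Omega_2$.} The same argument, with even and odd exchanged, gives the invariant form $\sum_{j\ge0}(u'_j\ket{+_2}\bra{\phi_{2j}}+v'_j\ket{\phi_{2j}}\bra{-_2})$. Now $Q\rho Q$ vanishes. The term $2\Gamma M\rho M$ adds $\Gamma/[3(4j-1)]$ to the damping and couples $u_1'$ to $v_1'$ with strength $8\Gamma/9$. The real amplitudes $w_j=e^{\lambda t}[(-i)^{j-1}u_j'+i^{j-1}v_j']$ obey
\begin{equation}\label{w}
\dot w_j=\frac\alpha2(c_{j-1}w_{j-1}-c_jw_{j+1})-d_j'w_j ,
\end{equation}
where $c_{-1}=0$, $d_1'=d_1-8\Gamma/9$, $d_j'=d_j$ for $j\neq1$, and
\begin{equation}\label{cd}
\begin{aligned}
c_j&=\bra{\phi_{2j+2}}a^{\dagger2}\ket{\phi_{2j}}=(4j+1)\sqrt{\frac{(2j-1)(2j+2)}{(4j-1)(4j+3)}},\\
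d_j&=\Big(2j-\frac56\Big)k+\frac{5\gamma}{12}+\frac\Gamma2+\frac{\gamma/2+\Gamma/3-k}{4j-1}.
\end{aligned}
\end{equation}
Without noise this is the ladder of Ref.~\cite{dodonov}. The nonzero initial values are $w_0=-\sqrt{2/3}\,{\rm Im}\bra{ee}\rho_q\ket{gg}$ and $w_1=-2p_{ee}/3$, so $w\equiv0$ when $p_{ee}=0$. We note for later use that
\begin{equation}\label{dfacts}
d_0=\frac\delta3,\qquad d_1'=\frac{5k}6+\frac{7\gamma}{12}-\frac{5\Gamma}{18}\ge-\frac{5\delta}9,\qquad d_j\ge d_0+\frac\Gamma3\quad(j\ge1).
\end{equation}

Taking traces with Eq.~\eqref{elements}, we obtain
\begin{align}
\langle Q\rangle&=q_0\,e^{-\lambda t}\,r(t)\cos\Omega_1t,\label{Qt}\\
\langle M\rangle&=z_0(t)+e^{-\lambda t}\Big[\frac{p_T}2\cos2\Omega_1t-\frac43w_1(t)\cos\Omega_2t-\frac{p_{ee}}{18}e^{-\nu t}\cos2\Omega_2t\Big],\label{Mt}
\end{align}
up to errors $Ke^{Kt}/g$. The drift $z_0$ comes from the zero-frequency component. It is independent of $g$ and satisfies $|\dot z_0|\le Ke^{Kt}$. For a continuous pump and any $\kappa>0$, the error in Eq.~\eqref{Qt} is at most $K/g$ \emph{for all times} (Appendix~\ref{app:error}).

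The signals $\langle M\rangle$ and $\langle Q\rangle$ share no frequency. Integration by parts shows that all cross terms in Eq.~\eqref{pearson} are $O(1/g)$. Both coefficients therefore take the form
\begin{equation}\label{Cform}
\frac{V_+-V_-}{V_++V_-},\qquad V_-=q_0^2\int e^{-2\lambda t'}r^2\,dt',
\end{equation}
with
\begin{equation}
V_+=2\zeta_0\int(z_0-\bar z_0)^2dt'+\int e^{-2\lambda t'}\Big[\frac{p_T^2}4+\frac{16\zeta_1}9w_1^2+\frac{\zeta_2p_{ee}^2}{324}e^{-2\nu t'}\Big]dt' .
\end{equation}
For $C$, all $\zeta_\ell$ equal one. For $\tilde C$, the filter \eqref{lag} multiplies the amplitude at frequency $\Omega$ by $2|\sin(\Omega h/2)|$, which gives $\zeta_\ell=\frac43\sin^2(\ell\pi/\sqrt3)$ and in particular $\zeta_0=0$. Since $V_+\ge e^{-2\lambda t}/K$, the finite-$g$ coefficients differ from these limits by at most $Ke^{Kt}/g$. Keeping only the $p_T^2$ term in $V_+$ yields
\begin{equation}\label{lower}
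C,\ \tilde C\ \ge\ \frac{1-\eta^2r_{\max}^2}{1+\eta^2r_{\max}^2},
\end{equation}
where $r_{\max}$ is the maximum of $|r|$ over the window.

The mechanism can now be read off. The in-phase oscillation at $2\Omega_1$ involves two bright states, which the pump cannot move. The antiphase oscillation at $\Omega_1$ involves the singlet, whose field the pump squeezes away from the vacuum. The function $r$ measures the second oscillation relative to the first.

\subsection{Role of dephasing and dissipation: the threshold}

Consider a continuous pump. The first two terms of Eq.~\eqref{chi} take $\ket0$ to $f\,e^{\xi a^{\dagger2}/2}\ket0$, where
\begin{equation}\label{riccati}
\dot\xi=\alpha_0(1-\xi^2)-2k\xi,\qquad \dot f=-\tfrac12\alpha_0\xi f,\qquad \xi(0)=0,\quad f(0)=1 .
\end{equation}
With $\Lambda=\sqrt{\alpha_0^2+k^2}$, the solution is
\begin{equation}
\xi=\frac{\alpha_0}{k+\Lambda\coth\Lambda t},\qquad
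f=\frac{e^{kt/2}}{\sqrt{\cosh\Lambda t+(k/\Lambda)\sinh\Lambda t}} .
\end{equation}
Treating the last term of Eq.~\eqref{chi} as a source gives the renewal equation
\begin{equation}\label{renewal}
r(t)=G(t)+\Gamma\int_0^tG(t-s)\,r(s)\,ds,\qquad G(t)=e^{(\delta-\Gamma)t}f(t).
\end{equation}

The rate $-\dot f/f$ increases from $0$ to $b=(\Lambda-k)/2$. Hence $f(t)e^{-bs}\le f(t+s)\le f(t)f(s)$. The explicit formula also shows that $e^{-bt}\le f(t)\le\sqrt2\,e^{-bt}$. Together these give
\begin{equation}\label{submult}
\frac{G(t)G(s)}{\sqrt2}\le G(t+s)\le G(t)G(s).
\end{equation}

As in renewal theory \cite{feller}, we define the growth exponent $\beta$ for $\Gamma>0$ by
\begin{equation}\label{beta}
\Gamma\int_0^\infty G(t)e^{-\beta t}dt=1 .
\end{equation}
The left side decreases from $+\infty$ to $0$ on $\beta>\delta-\Gamma-b$, so there is exactly one root. For $\Gamma=0$ we set $\beta=\delta-b$. The bounds on $f$ imply
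\begin{equation}\label{betabounds}
\delta-b\le\beta\le\delta-b+(\sqrt2-1)\Gamma .
\end{equation}

The function $e^{\beta t}$ solves Eq.~\eqref{renewal} with the forcing $G(t)$ replaced by $\Gamma\int_0^\infty G(t+s)e^{-\beta s}ds$. By Eqs.~\eqref{submult} and \eqref{beta}, this forcing lies between $G/\sqrt2$ and $G$. The kernel is positive, so solutions are ordered in the same way as their forcings. Thus, at all times,
\begin{equation}\label{rbounds}
e^{\beta t}\le r(t)\le\sqrt2\,e^{\beta t}.
\end{equation}
For $\Gamma=0$ the same bounds hold because $r=G$.

By Eq.~\eqref{riccati}, $\xi$ increases with $\alpha_0$, so $f$ and $\beta$ decrease strictly. The exponent $\beta$ runs continuously from $\delta$ at $\alpha_0=0$ to $-\infty$. If $\delta>0$, it therefore vanishes at a unique pump amplitude $\alpha_c$. For $\Gamma>0$ this amplitude is fixed by
\begin{equation}\label{threshold}
\boxed{\ \Gamma\int_0^\infty\frac{e^{(k-\gamma/4-\Gamma/2)t}\,dt}{\sqrt{\cosh\Lambda_ct+(k/\Lambda_c)\sinh\Lambda_ct}}=1,\qquad\Lambda_c=\sqrt{\alpha_c^2+k^2}.\ }
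\end{equation}
Equation~\eqref{betabounds} brackets it in elementary terms:
\begin{equation}\label{bracket}
\alpha_c=2\sqrt{b_c(b_c+k)},\qquad\delta\le b_c\le\delta+(\sqrt2-1)\Gamma .
\end{equation}
This is exact for $\Gamma=0$. If $\delta\le0$, every nonzero pump gives $\beta<0$, and we set $\alpha_c=0$.

Our main result is that, for every $\rho_q$ with $z_1(0)\ne z_2(0)$ and every window length,
\begin{align}
\alpha_0>\alpha_c:&\qquad C(t),\ \tilde C(t)\ \ge\ 1-4\eta^2e^{-2|\beta|t},\label{above}\\
\alpha_0<\alpha_c:&\qquad \tilde C(t)\to-1\quad\text{as }t\to\infty.\label{below}
\end{align}
Equation~\eqref{above} follows from Eqs.~\eqref{lower} and \eqref{rbounds}. Below the threshold we have $r\ge e^{\beta t}$ with $\beta>0$, and Appendix~\ref{app:ladder} shows that $w_1e^{-\beta t}\to0$. Hence $V_+/V_-\to0$ for $\tilde C$, which proves Eq.~\eqref{below}.

The channels can now be compared. For cavity noise alone, Eq.~\eqref{bracket} gives
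\begin{equation}
\alpha_c=\frac{\sqrt3}2\,\kappa\,(1+2n_{\rm th}).
\end{equation}
For dephasing alone, put $u=\Gamma/\alpha_c$ and substitute $y=e^{-2\alpha_ct}$ in Eq.~\eqref{threshold}. Euler's integral and Pfaff's transformation give
\begin{equation}
\frac{2u}{1+u}\,{}_2F_1\Big(\frac12,1;\frac{5+u}4;\frac12\Big)=1 .
\end{equation}
The terms of this series are positive and fall faster than $2^{-n}$. The left side equals $0.9975$ at $u=0.65$ and $1.0006$ at $u=0.6535$, so
\begin{equation}\label{deph}
1.53\,\Gamma<\alpha_c<1.54\,\Gamma .
\end{equation}
At $\Gamma=\kappa$ and zero temperature, dephasing needs the stronger pump, in line with the ranking found in Ref.~\cite{flv}. In terms of the coherence decay rate $1/T_\phi=2\Gamma$, however, the thresholds are comparable: $0.77/T_\phi$ against $0.87\,\kappa$.

When all channels act together, $\beta$ increases with $k$, because both $\delta$ and $f$ do. It also increases with $\Gamma$. To see this, write Eq.~\eqref{beta} as $\hat f(\beta+\Gamma-\delta)=1/\Gamma$, where the hat denotes the Laplace transform. The inequality $f(t+s)\le f(t)f(s)$ gives $|\hat f'|\le\hat f^2$, and so $\partial_\Gamma\beta\ge1/2$. In contrast, $\partial_\gamma\beta=-1/4$, and $\beta$ does not depend on $n'_{\rm th}$.

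Photon loss, thermal photons and dephasing therefore raise the threshold, while relaxation lowers it. The temperature of the qubit baths has no effect on it. All channels contribute to the rate $\lambda$ at which the synchronized oscillation fades.

\subsection{Synchronization in realistic cQED platforms}

References~\cite{mitarai,flv} switch the pump off at a finite time $\tau$. Afterwards, Eqs.~\eqref{chi} and \eqref{w} give
\begin{equation}
r(t)=r(\tau)e^{\delta(t-\tau)},\qquad w_1(t)=w_1(\tau)e^{-d_1'(t-\tau)} .
\end{equation}
Suppose that $\delta>0$. Since $r(\tau)>0$ and $-d_1'\le5\delta/9$, we conclude that $\tilde C\to-1$ after \emph{any} finite pulse.

A pulse above threshold does protect synchronization for a finite time. Fix a target value $C_0$ and let $\vartheta=\sqrt{(1-C_0)/(1+C_0)}$. By Eqs.~\eqref{lower} and \eqref{rbounds}, both coefficients are at least $C_0$ on every window inside $[\tau,\tau+t_s]$, where
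\begin{equation}\label{hold}
t_s=\frac1\delta\Big(|\beta|\tau-\ln\frac{\sqrt2\,\eta}\vartheta\Big).
\end{equation}
This estimate is sharp up to an additive constant. For $p_{ee}=0$, Eq.~\eqref{Cform} gives $\tilde C\le C_0$ on every window that starts after $\tau+t_s+(\ln2)/(2\delta)$. Each unit of pumping time thus adds $|\beta|/\delta$ units of synchronized evolution.

Table~\ref{tab} applies these results to the three noise regimes of Ref.~\cite{flv}, where $\alpha_0=0.15g$. That pump is about twenty times the threshold in the weak regime, and at least eight times the threshold in the intermediate one. In the strong regime it lies slightly below the threshold. This margin is small and $\Gamma/g=0.1$, so finite-$g$ corrections may matter in the last case.

\begin{table}[h]
\caption{Threshold and hold-time gain for the rates of Ref.~\cite{flv}, with $\alpha_0=0.15g$ and $n_{\rm th}=0$. Here $\delta=\Gamma/2$. The lower bounds on $\alpha_c$ follow from Eq.~\eqref{deph}, since $f$ increases with $k$. The other bounds follow from Eqs.~\eqref{betabounds} and \eqref{bracket}.}\label{tab}
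\begin{ruledtabular}
\begin{tabular}{lcccc}
Regime & $\kappa/g=\gamma/g$ & $\Gamma/g$ & $\alpha_c/g$ & $|\beta|/\delta$\\ \hline
Weak & $0.0002$ & $0.004$ & $0.0061$--$0.0075$ & $35$--$37$\\
Intermediate & $0.0005$ & $0.01$ & $0.015$--$0.019$ & $13$--$14$\\
Strong & $0.01$ & $0.1$ & $0.153$--$0.188$ & below threshold\\
\end{tabular}
\end{ruledtabular}
\end{table}

Published closed-system data indicate how accurate the limit is at this pump strength. For $\alpha_0=0.15g$ and $\alpha_0\tau=3$, Ref.~\cite{mitarai} reports that the one-excitation singlet amplitude falls from $0.087$ to $0.027$. This is the factor $f(\tau)=(\cosh3)^{-1/2}\simeq0.315$. The moduli of the bright amplitudes, which are constant in our limit, change from $0.246$ to $0.242$, that is, by less than $2\%$.

The threshold also tolerates two kinds of asymmetry. Opposite qubit detunings that stay fixed as $g$ grows add a multiple of $Q$ to $H$. Unequal relaxation or excitation rates add a multiple of $Q$ to $R$ and modify jumps that were shown above to be nonresonant. Since $Q$ has no zero-frequency part, only the drift changes. Equations~\eqref{above} and \eqref{below} remain valid, with $\gamma_1$ and $\gamma_2$ replaced by their averages over the two qubits.

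\subsection{Pearson synchronization and quantum correlations}

We finally examine the false positives of $C$. Take no pump, zero temperature and the initial state $\ket{eg}$, so that $r=e^{\delta t}$ and $w=0$. Let $P_S$ be the population of $\ket{S,0}$ and $P_B$ the total population of $\ket{\pm_1}$. Both start at $1/2$, and $\mathcal W_0$ gives
\begin{equation}
\dot P_B=-\Big(\frac{\kappa+\gamma}2+\Gamma\Big)P_B+2\Gamma P_S,\qquad
\dot P_S=\Gamma P_B-(\gamma+2\Gamma)P_S .
\end{equation}
The drift is $z_0=-1+P_S+P_B/2$.

First let $\kappa=\gamma>0$ and $\Gamma>0$, as in Table~\ref{tab}. Then
\begin{equation}
z_0=-1+\tfrac23e^{-\gamma t}+\tfrac1{12}e^{-(\gamma+3\Gamma)t},
\end{equation}
whereas every oscillation decays at least as fast as $e^{-(\gamma+\Gamma)t}$. Equation~\eqref{Cform} gives $C\to+1$ and $\tilde C\to-1$. This example confirms the explanation offered in Ref.~\cite{flv} for the large Pearson coefficient under strong noise: the common relaxation outlasts the oscillations.

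Quantum correlations do not always expose this effect. Let $\Gamma=0$ and $\gamma=\varepsilon\kappa$, and consider $\varepsilon\to0$ at the time $t=8\kappa^{-1}\ln(1/\varepsilon)$, with $\kappa$ and $\Delta t$ fixed. Here $P_S=e^{-\gamma t}/2\to1/2$ and $P_B\le\varepsilon^4$. The oscillations have amplitude $O(\varepsilon^2)$, while the slope of the drift is asymptotic to $-\varepsilon\kappa/2$. Therefore
\begin{equation}
C\to+1,\qquad\tilde C\to-1,\qquad
{\rm Tr}_{\rm cav}\,\rho\to\tfrac12\big(\ket S\bra S+\ket{gg}\bra{gg}\big).
\end{equation}
The limiting state has concurrence $1/2$ \cite{wootters}. Being entangled, it also has nonzero discord.

A Pearson coefficient near one, even when accompanied by substantial entanglement, thus does not certify DCE-induced synchronization. In this example there is no pump and the oscillations are in antiphase. The coefficient $\tilde C$ identifies both examples correctly and requires no tomography.

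\section{Conclusions}\label{sec:concl}

We have solved the dissipative problem of DCE-induced synchronization in the strong-coupling limit. The pump damps the antiphase oscillation of the qubit populations and leaves the main in-phase oscillation untouched. Photon loss and dephasing favor the antiphase oscillation. Their competition is decided by the threshold \eqref{threshold}, which is the same for all initial qubit states with unequal populations.

The solution turns the numerical evidence of Ref.~\cite{flv} into design rules. Equation~\eqref{bracket} gives the pump required by a device, Eq.~\eqref{above} the locking time, and Eq.~\eqref{hold} the pulse length needed for a given hold time. Locking is easiest to observe when $|\beta|\gg\lambda$, so that it is completed before the oscillations fade. It should be tested with the drift-free coefficient.

Our results assume equal couplings, equal dephasing rates, a resonant pump and an initially empty cavity. The threshold is sharp in the limit $g\to\infty$. At finite $g$, our bounds control the Pearson coefficients up to times of order $\ln g$, with constants that we have not optimized. The finite-$g$ shift of the threshold and the effect of unequal couplings remain open.

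\appendix

\section{Error of the strong-coupling limit}\label{app:error}

We define the dynamics by restricting $H_p$ and the $L_i$ to $N\le N_c$ and letting $N_c\to\infty$. All constants below are independent of $N_c$. For an operator $X$ in the dressed basis, put
\begin{equation}
\|X\|_{(\ell)}=\sum_{x,y}(1+N_x+N_y)^\ell\,|X_{xy}|\ \ge\ \|X\|_1 .
\end{equation}
In the interaction picture of $gV$, the generator is $\mathcal W_t=\sum_\omega e^{ig\omega t}\mathcal W_\omega$. Its time average $\mathcal W_0$ is again a Lindblad generator. Both evolutions therefore contract the trace norm.

\emph{Moments.} Each term of $\mathcal W$ changes $N$ by at most two and has coefficients $O(N+1)$. In $\mathcal W^\dagger(N+1)^\ell$, these coefficients multiply differences of $(N+1)^\ell$ between neighboring sectors, which are $O((N+1)^{\ell-1})$. Hence $\mathcal W^\dagger(N+1)^\ell\le K_\ell(N+1)^\ell$. Since $V$ commutes with $N$, the same inequality holds for $\mathcal W_t$ and $\mathcal W_0$. All moments of $N$ thus grow at most exponentially, uniformly in $g$.

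Each sector contains at most four states, and $|\rho_{xy}|^2\le\rho_{xx}\rho_{yy}$. It follows that $\|\rho(t)\|_{(\ell)}$ and $\|\bar\rho(t)\|_{(\ell)}$ are bounded by $Ke^{Kt}$ for every $\ell$.

Raising the cutoff changes the generators only on matrix elements with $N_x$ or $N_y$ at least $N_c-1$. By Duhamel's formula, the solutions converge in trace norm as $N_c\to\infty$. The moment bounds then give convergence in every weighted norm. The limits satisfy the untruncated equations. Rapidly decaying solutions of Eqs.~\eqref{chi} and \eqref{w} are unique, because each generator is antisymmetric plus a diagonal part that is bounded above.

\emph{Small denominators.} The map $\mathcal W$ takes $\ket x\bra y$ to a bounded number of dyads. Each frequency $\omega$ involved is a signed sum of at most four numbers $\sqrt{4N-2}$. It is an algebraic integer with at most 16 conjugates, each of size $O((1+N_x+N_y)^{1/2})$. If $\omega\ne0$, the product of the conjugates is a nonzero integer. Therefore
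\begin{equation}
|\omega|^{-1}\le K(1+N_x+N_y)^{15/2}.
\end{equation}

\emph{Averaging.} For constant $\alpha$, let $\mathcal S_t=\sum_{\omega\ne0}e^{ig\omega t}\mathcal W_\omega/(i\omega)$ and $\rho'=\bar\rho+g^{-1}\mathcal S_t\bar\rho$. Differentiation gives
\begin{equation}
\dot\rho'-\mathcal W_t\rho'=g^{-1}(\mathcal S_t\mathcal W_0-\mathcal W_t\mathcal S_t)\bar\rho .
\end{equation}
The right side loses at most $1+15/2+1<10$ powers of the weight. Duhamel's formula and contractivity yield
\begin{equation}\label{duhamel}
\big\|\rho(t)-e^{-igVt}\bar\rho(t)e^{igVt}\big\|_1\le\frac Kg\Big[\|\bar\rho(0)\|_{(10)}+\|\bar\rho(t)\|_{(10)}+\int_0^t\|\bar\rho(s)\|_{(10)}\,ds\Big].
\end{equation}
For a pulse, we apply this estimate before and after $\tau$. This proves Eq.~\eqref{error}. The bound on the drift follows from $|\dot z_0|\le K\|\bar\rho\|_{(1)}$.

\emph{Uniformity in time.} By parity and exchange symmetry, $\langle Q\rangle$ depends only on the initial operator $\bra T\rho_q\ket S\,\ket{T,0}\bra{S,0}+{\rm H.c.}$ Equation~\eqref{duhamel} applies to this operator as well. Its averaged evolution is Eq.~\eqref{line1} plus the Hermitian conjugate.

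The equations for $u$ and $v$ show that their joint $\ell^2$ norm is at most $Ke^{-(\lambda-\delta)t}$. For $\kappa>0$ we have $\lambda-\delta>0$ and $\xi\le\alpha_0/(k+\Lambda)<1$. The vectors $f e^{\xi a^{\dagger2}/2}\ket0$ then have weighted norms bounded uniformly in time. Up to phases, $u$ and $v$ are superpositions of these vectors, damped at the rate $\lambda-\delta+\Gamma$ and fed by the sources $-\Gamma v_0$ and $-\Gamma u_0$. Hence $\|\bar\rho(t)\|_{(10)}\le Ke^{-(\lambda-\delta)t}$ for this operator, and Eq.~\eqref{duhamel} is at most $K/g$ for all $t$.

\section{The $\Omega_2$ oscillation below threshold}\label{app:ladder}

We prove that $w_1e^{-\beta t}\to0$ when $\beta>0$. In this case $\delta\ge\beta>0$. Since $b\le\alpha_0/2$, Eq.~\eqref{betabounds} also gives
\begin{equation}\label{alphalow}
\alpha_0\ge2(\delta-\beta).
\end{equation}

Let $B$ be the matrix of Eq.~\eqref{w} with $d_j$ in place of $d_j'$. By Eq.~\eqref{dfacts}, it is antisymmetric plus a negative diagonal. Its entries are $O(j)$, so removing a cutoff as in Appendix~\ref{app:error} defines a contraction semigroup $e^{Bt}$ on $\ell^2$. For $\Gamma=0$ this proves the claim. Otherwise we choose units with $\Gamma=1$ and write
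\begin{equation}
w_1(t)=[e^{Bt}w(0)]_1+\frac89\int_0^tF(t-s)\,w_1(s)\,ds,\qquad F(t)=[e^{Bt}]_{11}.
\end{equation}
After multiplication by $e^{-\beta t}$, the kernel is integrable and the forcing tends to zero.

We use the Paley--Wiener theorem \cite[Ch.~2, Thm.~4.1]{gls}: if $A\in L^1(\mathbb R_+)$ and $\hat A(p)\ne1$ for all ${\rm Re}\,p\ge0$, then the resolvent kernel of the equation $y=y_0+A*y$ is integrable. A bounded forcing that tends to zero then gives a solution that tends to zero. It is therefore enough to exclude $\frac89\hat F(p)=1$ for ${\rm Re}\,p\ge\beta$.

Suppose that such a $p$ exists. The Laplace transform of the column $[e^{Bt}]_{j1}$, normalized to $x_1=1$, is an $\ell^2$ solution of
\begin{equation}\label{eig}
(p+d_j')x_j=\frac{\alpha_0}2(c_{j-1}x_{j-1}-c_jx_{j+1}).
\end{equation}
We multiply by $x_j^*$, sum over $j$ and take the real part. We then multiply by $(-1)^jx_j^*$, sum and take the imaginary part. The boundary terms $c_jx_j^*x_{j+1}$ vanish along a subsequence, since $c_j=O(j)$ and $x\in\ell^2$. The results are
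\begin{equation}\label{identities}
\sum_j({\rm Re}\,p+d_j')|x_j|^2=0,\qquad{\rm Im}\,p\,\sum_j(-1)^j|x_j|^2=0 .
\end{equation}
The second identity is the usual vanishing of the indefinite norm at a nonreal eigenvalue of a pseudo-Hermitian matrix. In the first, only the term $j=1$ can be negative. We will need $c_0^2=2/3$, $c_1^2=100/21$ and $c_2^2<19$.

\emph{Real $p$.} Keeping the terms $j=0,1$ and using row $0$ of Eq.~\eqref{eig}, we get
\begin{equation}
(p+d_1')(p+d_0)+\frac{\alpha_0^2}6\le0 .
\end{equation}
By Eq.~\eqref{dfacts}, $y=p/\delta\le5/9$. By Eq.~\eqref{alphalow}, $\alpha_0\ge2\delta(1-y)$. Hence
\begin{equation}
0\ge\Big(y-\frac59\Big)\Big(y+\frac13\Big)+\frac23(1-y)^2=\frac{45y^2-42y+13}{27}.
\end{equation}
This is impossible, because the quadratic has negative discriminant.

\emph{Nonreal $p$.} Put $\Sigma_e=|x_2|^2+|x_4|^2+\cdots$, $\Sigma_o=|x_3|^2+|x_5|^2+\cdots$ and $\epsilon=2\,{\rm Re}\,p+k+\gamma/2>0$. The second identity in Eq.~\eqref{identities} gives $|x_0|^2=1+\Sigma_o-\Sigma_e$. We insert this in the first, and use $d_j\ge d_0+1/3$ for $j\geq2$ and $d_0+d_1'=k+\gamma/2-1/9$:
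\begin{equation}
\epsilon-\frac19+2d_0\Sigma_o+\frac{\Sigma_e+\Sigma_o}3\le0 .
\end{equation}
Thus $\epsilon\le1/9$. Since $d_0\ge(1-\epsilon)/6$, we also obtain
\begin{equation}\label{tail}
\Sigma_e+2\Sigma_o\le\frac{1-9\epsilon}{3(1-\epsilon/2)}\le\frac{1-8\epsilon}3 .
\end{equation}
In particular $|x_0|^2\ge2/3=c_0^2$, so row $0$ gives $|p+d_0|\le\alpha_0/2$.

Equation~\eqref{alphalow} gives $\alpha_0\ge1-\epsilon\ge8/9$, and Eq.~\eqref{cd} gives $0<d_2-d_0\le8/21+20\epsilon/7$. Therefore $2|p+d_2|/\alpha_0\le2+7\epsilon$. Row $2$ of Eq.~\eqref{eig} now implies $c_1\le(2+7\epsilon)|x_2|+c_2|x_3|$. By the Cauchy--Schwarz inequality and Eq.~\eqref{tail},
\begin{equation}
\frac{100}{21}\le\Big[(2+7\epsilon)^2+\frac{c_2^2}2\Big](\Sigma_e+2\Sigma_o)\le\Big(\frac{27}2+34\epsilon\Big)\frac{1-8\epsilon}3\le\frac92 .
\end{equation}
This contradiction completes the proof.

\end{document}
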